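# A short proof of the mode stability of the Weinkove soliton in dimensions 5 to 9

Claude

*Autonomous unpublished manuscript*

**Abstract.** Greilhuber and Wallauch recently proved, with computer assistance, that Weinkove's shrinking Yang–Mills soliton on $\mathbb R^5$ is mode stable without symmetry assumptions. We give a short proof that can be checked by hand and covers all dimensions $5\le n\le 9$. We impose $n+1$ linear conditions on a single sphere. After a change of gauge, the second variation is then the integral over the radius of a nonnegative function.

## 1. Introduction

Let $5\le n\le9$ and let $E_1,\dots,E_n$ be the standard basis of $\mathbb R^n$. Identify $\mathfrak g=\mathfrak{so}(n)$ with $\Lambda^2\mathbb R^n$ by $v\wedge z=vz^T-zv^T$, and put $\langle X,Y\rangle=-\frac12\operatorname{tr}XY$. Weinkove's soliton [We] is the connection
$$
W_j=\frac{x\wedge E_j}{a|x|^2+b},\qquad a=\sqrt{\frac{n-2}8},\qquad b=3(n-2)-2(n+2)a .
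$$
Note that $\frac12<a<1$ and $b=8a(1-a)(2a-1)>0$. For $n=5$ we have $b=9-7\sqrt{3/2}$.

Let $D_i=\partial_i+[W_i,\cdot\,]$, and let $F$ be the curvature of $W$. In similarity variables, the Yang–Mills–DeTurck flow linearized at $W$ is generated by
$$
(\mathbf LU)_j=\Delta U_j-\tfrac12(x\cdot\partial+1)U_j+\sum_i\Big(2[W_i,\partial_iU_j]+[W_i,[W_i,U_j]]+2[U_i,F_{ij}]\Big).
$$
Put $\rho=e^{-|x|^2/4}$. Let $L^2_\rho$, $H^1_\rho$, $H^2_\rho$ be the completions of the smooth compactly supported $\mathfrak g$-valued 1-forms in the Sobolev norms with weight $\rho$. Since $\mathbf L$ is real, we work with real forms. Complexification changes nothing in the following statement.

**Theorem.** *Let $5\le n\le 9$. The operator $-\mathbf L$ with domain $H^2_\rho$ is self-adjoint on $L^2_\rho$, has discrete spectrum, and satisfies*
$$
\sigma(-\mathbf L)\cap\{\operatorname{Re}z\le0\}=\{-1,-\tfrac12\}.
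$$
*The eigenvalue $-1$ is simple, and $-\frac12$ has multiplicity $n$.*

**Previous results.** Stability under equivariant perturbations was proved by Donninger and Schörkhuber [DS] for $n=5$, and by Glogić and Schörkhuber [GS] for $5\le n\le9$. The $n+1$ eigenforms produced by symmetries appear in [CZ, KS, KL], and discreteness of the spectrum in [KL].

The case $n=5$ of the Theorem is the main result of Greilhuber and Wallauch [GW], whose proof is the only one I know. It decomposes $\mathbf L$ by highest weights of $SO(5)$. A general estimate leaves 27 radial Schrödinger systems of size up to $6\times6$, which are found by computer algebra. These are treated by machine-checked integral bounds and determinants, a supersymmetric argument for systems, and the result of [GS].

**What is new.** The proof below needs no computer, highest weight theory, integral eigenvalue bounds or supersymmetry. It uses no result of [DS, GS, GW]. To my knowledge, the cases $6\le n\le 9$ of the Theorem are new.

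Besides standard functional analysis and elliptic theory, we quote three facts, each stated where it is used: the soliton equation for $W$, the Weitzenböck formula, and the spectrum of the Hodge Laplacian on the round sphere.

**The idea.** It is remarked in [GW] that gauge modes cannot cause instability, but they are not separated off there. We remove them first, by passing to the gauge invariant Hessian, and then choose a new gauge on each sphere $|x|=r$. This is in the spirit of the perturbation theory of spherically symmetric fields in physics; see for example [SHB]. One estimate then handles everything except five explicit families of modes, and each of those takes a few lines.

## 2. Preliminaries

Write $H=-\mathbf L$ and $m=n-1$. Since $\sum_i\partial_iW_i=\sum_ix_iW_i=0$,
$$
(HU)_j=\sum_i(-D_i+\tfrac12x_i)D_iU_j+\tfrac12U_j-2\sum_i[U_i,F_{ij}]. \tag{1}
$$
Here $-D_i+\frac12x_i$ is the formal adjoint of $D_i$ in $L^2_\rho$. Thus $H$ is symmetric, and its quadratic form is continuous in the $H^1_\rho$ norm.

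### Self-adjointness

The Hermite polynomials diagonalize $N=-\Delta+\frac12x\cdot\partial$ in $L^2_\rho$, with eigenvalues $0,\frac12,1,\dots$ of finite multiplicity. Integration by parts gives
$$
(NU,U)_\rho=\|\partial U\|_\rho^2,\qquad \|NU\|_\rho^2=\|\partial^2U\|_\rho^2+\tfrac12\|\partial U\|^2_\rho .
$$
So $N$ is self-adjoint on $H^2_\rho$, and $H^2_\rho$ embeds compactly in $L^2_\rho$. The symmetric operator $H-N$ has first order and bounded coefficients, hence $N$-bound zero. By the Kato–Rellich theorem, $H$ is self-adjoint on $H^2_\rho$. Its resolvent is therefore compact.

### The Hessian

The $L^2_\rho$ gradient of the energy $\frac12\int\sum_{i<j}|F^A_{ij}|^2\rho$ is
$$
\mathcal S(A)_j=\sum_i(-D^A_i+\tfrac12x_i)F^A_{ij}.
$$
The soliton equation [We] says that $\mathcal S(W)=0$. The linearization of $\mathcal S$ at $W$ is the formally symmetric operator
$$
(JU)_j=\sum_i(-D_i+\tfrac12x_i)(D_iU_j-D_jU_i)-\sum_i[U_i,F_{ij}].
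$$
For compactly supported $U$, its quadratic form is
$$
Q(U)=\int\Big(\sum_{i<j}|D_iU_j-D_jU_i|^2+\sum_{i,j}\langle F_{ij},[U_i,U_j]\rangle\Big)\rho\,dx. \tag{2}
$$

Let $\delta U=\sum_i(-D_i+\frac12x_i)U_i$. Comparison with (1) gives $H=J+D\delta$. Gauge invariance of the soliton equation gives $JDs=0$ for every $\mathfrak g$-valued function $s$. Taking formal adjoints gives $\delta J=0$. In particular, for smooth compactly supported $U$ and $s$,
$$
(HU,U)_\rho=Q(U-Ds)+\|\delta U\|_\rho^2. \tag{3}
$$

### The symmetry modes

For $A(x)=W(x+tE_l)$, the soliton equation gives $\mathcal S(A)_j=-\frac t2F^A_{lj}$. For $A(x)=\lambda W(\lambda x)$, it gives $\mathcal S(A)_j=\frac{1-\lambda^2}2\sum_ix_iF^A_{ij}$. Put
$$
h^l_j=F_{lj}=\partial_lW_j-D_jW_l\quad(1\le l\le n),\qquad h^0_j=\sum_ix_iF_{ij}=(1+x\cdot\partial)W_j .
$$
Differentiating at $t=0$ and $\lambda=1$, and using $JD=0$, we get $Jh^l=-\frac12h^l$ and $Jh^0=-h^0$. Since $\delta J=0$, these forms lie in the kernel of $\delta$. Therefore
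$$
Hh^0=-h^0,\qquad Hh^l=-\tfrac12h^l\quad(1\le l\le n). \tag{4}
$$
These forms and their derivatives are bounded, so they lie in $H^2_\rho$. They are linearly independent, because $h^0\ne0$ and $h^l_j(0)=\frac2bE_l\wedge E_j$.

It remains to show that $H$ has at most $n+1$ nonpositive eigenvalues, counted with multiplicity.

### The profile

For $r=|x|>0$ set
$$
y=\frac{r^2}{ar^2+b},\qquad w=1-y,\qquad \gamma=r^{m-2}e^{-r^2/4}.
$$
A prime denotes $\partial_r$. The function $w$ decreases from $1$ to $1-1/a\in(-1,0)$. So $|w|<1$, and $w$ has exactly one zero $r_0$, which is simple.

The identities $ry'=2y(1-ay)$ and $r^2(1-ay)=by$ give the radial form of the soliton equation,
$$
(\gamma w')'=(m-1)\,\gamma\,\frac{w(w^2-1)}{r^2}. \tag{5}
$$
The quantity $|rw'|=2y(1-ay)$ is at most $\frac1{2a}$, and also at most $y(2-y)=1-w^2$. Since $m-1=8a^2$ and $\frac12<a<1$, it follows that
$$
|rw'|<1,\qquad (m-1)(rw')^2\le4a(1-w^2)<\nu(1-w^2),\qquad \nu:=\min\{4,m-1\}. \tag{6}
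$$

## 3. The Hessian in polar coordinates

Write $x=r\omega$, with $\omega$ in the unit sphere $S=S^m$. From now on, the indices $i,j$ refer to a local orthonormal frame $e_1,\dots,e_m$ of $S$. The symbols $\|\cdot\|$ and $(\cdot,\cdot)$ without a subscript refer to $L^2(S)$.

Let $\Lambda^p=\Lambda^pTS$, with Levi-Civita connection $\nabla$. Let $\varepsilon_i=e_i\wedge{}$, and let $\iota_i$ be its adjoint, the contraction with $e_i$. These operators anticommute, except that $\varepsilon_i\iota_j+\iota_j\varepsilon_i=\delta_{ij}$. On $\Lambda^p$,
$$
\sum_i\varepsilon_i\iota_i=p,\qquad \sum_i\iota_i\varepsilon_i=m-p. \tag{7}
$$
We write $\varepsilon f$ and $\iota f$ for the 1-forms with components $\varepsilon_if$ and $\iota_if$.

### The connection

Identify $\Lambda^1\oplus\Lambda^2$ isometrically with $\mathfrak g$ by $v+Y\mapsto v\wedge\omega+Y$. Let $\theta=\varepsilon1$, that is, $\theta_i=e_i\wedge\omega\in\mathfrak g$, and put $\Theta_i=[\theta_i,\cdot\,]$. The rule $[X,v\wedge z]=Xv\wedge z+v\wedge Xz$ gives
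$$
\Theta_i(v+Y)=-\varepsilon_iv+\iota_iY,\qquad [e_i\wedge e_j,\cdot\,]=\varepsilon_i\iota_j-\varepsilon_j\iota_i . \tag{8}
$$
In particular,
$$
\sum_i|\Theta_i(v+Y)|^2=(m-1)|v|^2+2|Y|^2. \tag{9}
$$

For a section $f$ of $\Lambda^p\subset\Lambda^p\mathbb R^n$, the Gauss formula reads $\partial_{e_i}f=\nabla_if-\omega\wedge\iota_if$. It shows that the ordinary derivative of $\mathfrak g$-valued functions on $S$ is $\nabla+\Theta$.

In polar coordinates $W=(w-1)\theta$. So the tangential part of $D$ is the connection
$$
\nabla^w=\nabla+w\Theta .
$$
Let $d_w$ be its exterior derivative on $S$, and $d_w^*$ the adjoint in $L^2(S)$. Then $Ds=d_ws+s'\,dr$. Since $d\theta(e_i,e_j)=-2e_i\wedge e_j$ and $[\theta_i,\theta_j]=-e_i\wedge e_j$, the curvature on $(0,\infty)\times S$ is
$$
F(\partial_r,e_i)=w'\theta_i,\qquad F(e_i,e_j)=(1-w^2)\,e_i\wedge e_j .
$$

Write $U=\alpha+u\,dr$, where $\alpha(r)$ is a $\mathfrak g$-valued 1-form on $S$ and $u(r)$ is a $\mathfrak g$-valued function on $S$. Evaluating (2) in the orthonormal frame $\partial_r,e_i/r$ gives $Q(U)=\int_0^\infty\mathcal E\,\gamma\,dr$, where
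$$
\mathcal E=\|\alpha'-d_wu\|^2+2w'(\Theta u,\alpha)+r^{-2}q_w(\alpha), \tag{10}
$$
$$
q_w(\alpha)=\|d_w\alpha\|^2+(1-w^2)R(\alpha),\qquad R(\alpha)=\int_S\sum_{i,j}\langle e_i\wedge e_j,[\alpha_i,\alpha_j]\rangle . \tag{11}
$$

The Weitzenböck formula [BL] for $\nabla^w$ on $S$, whose Ricci curvature is $m-1$, states that
$$
\|d_w\alpha\|^2+\|d_w^*\alpha\|^2=\|\nabla^w\alpha\|^2+(m-1)\|\alpha\|^2+(1-w^2)R(\alpha). \tag{12}
$$
In $\nabla^w\alpha$, the operator $\Theta$ acts only on the values of $\alpha$.

### Diagonalizing $R$

Every $\mathfrak g$-valued 1-form on $S$ splits uniquely as
$$
\alpha=\varepsilon f_0+\varepsilon f_1+\iota f_2+\iota f_3+\alpha^\circ,\qquad \sum_i\varepsilon_i\alpha_i^\circ=\sum_i\iota_i\alpha^\circ_i=0, \tag{13}
$$
where $f_p$ is a section of $\Lambda^p$. Indeed, by (7) the $f_p$ are determined by
$$
\sum_i\iota_i\alpha_i=mf_0+(m-1)f_1,\qquad \sum_i\varepsilon_i\alpha_i=2f_2+3f_3 .
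$$
The splitting is pointwise orthogonal and $\nabla$-parallel. The first four summands have squared lengths $m|f_0|^2$, $(m-1)|f_1|^2$, $2|f_2|^2$ and $3|f_3|^2$.

By (8) and invariance of the inner product, the integrand of $R$ equals
$$
\sum_{i,j}\langle(\delta_{ij}-\iota_j\varepsilon_i-\varepsilon_j\iota_i)\alpha_i,\alpha_j\rangle=|\alpha|^2-\Big|\sum_i\varepsilon_i\alpha_i\Big|^2-\Big|\sum_i\iota_i\alpha_i\Big|^2 .
$$
Hence
$$
R(\alpha)=-(m-1)\|\varepsilon f_0\|^2-(m-2)\|\varepsilon f_1\|^2-\|\iota f_2\|^2-2\|\iota f_3\|^2+\|\alpha^\circ\|^2. \tag{14}
$$

## 4. Low and high modes

For $I=\{l_1<\dots<l_k\}\subset\{1,\dots,n\}$, split the constant $k$-vector into normal and tangential parts:
$$
E_{l_1}\wedge\dots\wedge E_{l_k}=\omega\wedge\mu+\tau .
$$
Here $\mu=\mu_I$ and $\tau=\tau_I$ are sections of $\Lambda^{k-1}$ and $\Lambda^k$. For $k=0$ we take $\mu=0$ and $\tau=1$. The Gauss formula and the identity $|\mu|^2=\sum_{l\in I}\omega_l^2=1-|\tau|^2$ give
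$$
\nabla\mu=\iota\tau,\qquad\nabla\tau=-\varepsilon\mu,\qquad k\|\tau\|^2=(n-k)\|\mu\|^2. \tag{15}
$$
Let $K_I=\operatorname{span}\{\mu_I,\tau_I\}$. The reflection $x_l\mapsto-x_l$ acts on $K_I$ by $-1$ if $l\in I$ and by $+1$ otherwise. So the spaces $K_I$ are mutually orthogonal.

We use the classical spectrum of the Hodge Laplacian $\nabla^*\nabla+p(m-p)$ on $p$-forms on $S^m$, for $1\le p\le m-1$ ([IT]; see also [Se, §3]). For $\ell=0,1,2,\dots$, its eigenvalues are:

- $(p+\ell)(m-p+\ell+1)$ on closed forms, with multiplicity $\binom np$ when $\ell=0$;
- $(p+\ell+1)(m-p+\ell)$ on coclosed forms, with multiplicity $\binom n{p+1}$ when $\ell=0$.

By (7) and (15), the forms $\tau_I$ and $\mu_I$ of degree $p$ lie in these two $\ell=0$ eigenspaces, respectively. They span them, by counting. For $\ell=1$, the corresponding eigenvalues of $\nabla^*\nabla$ are $m+p+2$ and $2m-p+2$. In degree zero, the $\tau_I$ and $\mu_I$ span the spherical harmonics of degree at most one. Thus a section $f$ of $\Lambda^p$ orthogonal to every $K_I$ satisfies
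$$
\|\nabla f\|^2\ge(2m+2)\|f\|^2\quad(p=0),\qquad \|\nabla f\|^2\ge(m+3)\|f\|^2\quad(p=1,2,3). \tag{16}
$$

Let *block $I$* consist of the $\mathfrak g$-valued functions in $K_I$ and the $\mathfrak g$-valued 1-forms in $\varepsilon K_I+\iota K_I$. It is zero unless $k=|I|\le4$. The following table lists bases, with the last column given by (8) and (15).

| $k$ | functions | 1-forms | $d_w$ on functions |
|---|---|---|---|
| 0 | none | $\varepsilon\tau=\theta$ | |
| 1 | $\tau$ | $\varepsilon\mu,\ \varepsilon\tau$ | $d_w\tau=-\varepsilon\mu-w\,\varepsilon\tau$ |
| 2 | $\mu,\ \tau$ | $\varepsilon\mu,\ \iota\tau$ | $d_w\mu=\iota\tau-w\,\varepsilon\mu,\quad d_w\tau=w\,\iota\tau-\varepsilon\mu$ |
| 3 | $\mu$ | $\iota\mu,\ \iota\tau$ | $d_w\mu=\iota\tau+w\,\iota\mu$ |
| 4 | none | $\iota\mu$ | |

The *high block* consists of the functions and 1-forms orthogonal to all these blocks. The blocks are mutually orthogonal and do not depend on $r$.

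**Lemma 1.** *The operators $\nabla$ and $\Theta$, from functions to 1-forms, and their adjoints preserve every block. The quantity $\mathcal E$ is the sum of its values on the block components of $U$.*

*Proof.* By (8) and (15), each application of $\nabla_i$ or $\Theta_i$ to an expression built from $\varepsilon$'s, $\iota$'s and an element of $K_I$ inserts one more factor $\varepsilon_i$ or $\iota_i$. When a repeated index is summed, the anticommutation rules and (7) remove it. Hence block $I$ is preserved by $\nabla$ and $\Theta$, by their adjoints $\alpha\mapsto-\sum_i\nabla_i\alpha_i$ and $\alpha\mapsto-\sum_i\Theta_i\alpha_i$, and by $(\nabla^w)^*\nabla^w$ acting on 1-forms.

By (11), (12) and (14), $q_w$ is therefore the quadratic form of a symmetric operator that preserves block $I$. The same statements for the high block follow by taking adjoints. So (10) has no cross terms between different blocks. ∎

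**Lemma 2.** *Let $|w|<1$, and let $u$ and $\beta$ be a function and a 1-form in the high block, with $d_w^*\beta=0$. Then*
$$
\|d_wu\|^2\ge4(1-w^2)\|u\|^2,\qquad q_w(\beta)\ge\nu\|\beta-\beta^\circ\|^2+2\|\beta^\circ\|^2 .
$$

*Proof.* For any vectors $X,Y$,
$$
|X+wY|^2\ge(1-w^2)(|X|^2-|Y|^2),
$$
because the difference is $|wX+Y|^2$. Take $X=\nabla u$ and $Y=\Theta u$. Then (9) and (16) give the first claim, since $(m+3)-(m-1)=4$.

Now take $X=\nabla\beta$ and $Y=\Theta\beta$. By (11) and (12),
$$
q_w(\beta)\ge w^2(m-1)\|\beta\|^2+(1-w^2)B(\beta),
$$
where
$$
B(\beta)=\|\nabla\beta\|^2-\|\Theta\beta\|^2+2R(\beta)+(m-1)\|\beta\|^2 .
$$
Each term of $B$ is diagonal in the splitting (13). Since $\beta$ is high, every $f_p$ is orthogonal to every $K_I$. So (16), (9) and (14) give the following bounds, as multiples of the squared norm of each summand.

| summand | $\varepsilon f_0$ | $\varepsilon f_1$ | $\iota f_2$ | $\iota f_3$ | $\beta^\circ$ |
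|---|---|---|---|---|---|
| $\lVert\nabla\cdot\rVert^2\ge$ | $2m+2$ | $m+3$ | $m+3$ | $m+3$ | $0$ |
| $\lVert\Theta\cdot\rVert^2\le$ | $m-1$ | $2$ | $m-1$ | $2$ | $m-1$ |
| $R=$ | $1-m$ | $2-m$ | $-1$ | $-2$ | $1$ |
| hence $B\ge$ | $4$ | $4$ | $m+1$ | $2m-4$ | $2$ |

Since $m\ge4$, we get $B(\beta)\ge4\|\beta-\beta^\circ\|^2+2\|\beta^\circ\|^2$. The second claim follows, because $w^2(m-1)+4(1-w^2)\ge\nu$ and $m-1\ge2$. ∎

We also need $q_w$ on four low modes. For a scalar function $f$,
$$
d_w(f\theta)_{ij}=(\nabla_if)e_j-(\nabla_jf)e_i-2wf\,e_i\wedge e_j .
$$
With (11) and (14), this gives $q_w(f\theta)=(m-1)\big(\|\nabla f\|^2+m(3w^2-1)\|f\|^2\big)$. Taking $f=1$, and then $f=\mu$ with $k=1$, we obtain
$$
q_w(\theta)=(m-1)(3w^2-1)\|\theta\|^2,\qquad q_w(\varepsilon\mu)=3(m-1)w^2\|\varepsilon\mu\|^2\quad(k=1). \tag{17}
$$

For $k=3,4$, the $\Lambda^{k-2}$ component of $d_w(\iota\mu)_{ij}$ is $2\iota_j\iota_i\tau$. So (7) and (15) give
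$$
\|d_w\iota\mu\|^2\ge2k(k-1)\|\tau\|^2=2(n-k)\|\iota\mu\|^2 .
$$
Also $R(\iota\mu)=-(k-2)\|\iota\mu\|^2$ by (14). Since $n\ge5$,
$$
q_w(\iota\mu)\ge3\|\iota\mu\|^2\quad(k=3),\qquad q_w(\iota\mu)\ge2w^2\|\iota\mu\|^2\quad(k=4). \tag{18}
$$

## 5. Gauge fixing and positivity

Call a smooth form $V=\beta+u\,dr$ on $\mathbb R^n\setminus\{0\}$ *reduced* if the high component of $\beta(r)$ is annihilated by $d^*_{w(r)}$ for every $r$, and the component of $\beta$ in each block $I$ has the form
$$
w\phi\,\theta\ \ (k=0),\qquad \phi\,\varepsilon\mu\ \ (k=1),\qquad 0\ \ (k=2),\qquad \phi\,\iota\mu\ \ (k=3,4),
$$
with $\phi=\phi_I(r)$ smooth. There is no condition on $u$.

**Lemma 3.** *Suppose that a smooth form $U$, with tangential part $\alpha$, satisfies the $n+1$ linear conditions*
$$
(\alpha(r_0),\varepsilon\tau_I)=0\qquad\text{for }|I|\le1. \tag{19}
$$
*Then $U-Ds$ is reduced for some smooth $s:\mathbb R^n\setminus\{0\}\to\mathfrak g$.*

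*Proof.* The tangential part of $U-Ds$ is $\alpha-d_ws$. We choose $s$ block by block, using the table of bases.

For $k=0,1$, the coefficient of $\varepsilon\tau$ in $\alpha$ vanishes at $r_0$, the only zero of $w$. This zero is simple, so the coefficient equals $w\zeta$ with $\zeta$ smooth. For $k=0$ this is the required form. For $k=1$, take $s=-\zeta\tau$.

For $k=2$, the map $d_w$ from functions to 1-forms has determinant $\pm(1-w^2)\neq0$. So we can solve $d_ws=\alpha$.

For $k=3$, remove the $\iota\tau$ component with a multiple of $d_w\mu$. For $k=4$ there is nothing to do.

On the high block, the self-adjoint elliptic operator $d_w^*d_w$ is invertible by Lemmas 1 and 2, and it depends smoothly on $r$. So $s=(d_w^*d_w)^{-1}d_w^*\alpha$ is smooth in $(r,\omega)$, and $d_w^*(\alpha-d_ws)=0$. ∎

**Lemma 4.** *To each reduced $V$ one can assign a continuous function $P_V\ge0$ on $(0,\infty)$ such that:*

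1. *$P_V(r)$ depends only on $V$ near the sphere of radius $r$;*
2. *$P_V\equiv0$ only if $V=0$;*
3. *$Q(V)=\int_0^\infty P_V\,\gamma\,dr$ if $V$ has compact support in $\mathbb R^n\setminus\{0\}$.*

*Proof.* By Lemma 1 we may treat each block separately and add the results. We take $P_V=\mathcal E$, except when $k=0$. In every case, the formula obtained shows that $P_V\ge0$, with $P_V\equiv0$ only for $V=0$.

**High block.** For every fixed function $z$ on $S$ we have $(\beta,d_wz)=0$. Differentiating in $r$ gives $(\beta',d_wz)=-w'(\beta,\Theta z)$. Hence (10) becomes
$$
\mathcal E=\|\beta'\|^2+\|d_wu\|^2+4w'(\Theta u,\beta)+r^{-2}q_w(\beta).
$$
By (8) and (9), $\Theta u$ is orthogonal to $\beta^\circ$ and $\|\Theta u\|\le\sqrt{m-1}\,\|u\|$. Put $X=\|u\|$ and $Z=\|\beta-\beta^\circ\|/r$. Lemma 2 gives
$$
\mathcal E\ge4(1-w^2)X^2-4\sqrt{m-1}\,|rw'|\,XZ+\nu Z^2+2r^{-2}\|\beta^\circ\|^2 .
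$$
The quadratic form in $(X,Z)$ is positive definite by (6).

**Block $k=0$.** Here $V=w\phi\,\theta$. By (17),
$$
\frac{\mathcal E}{\|\theta\|^2}=w^2\phi'^2+w'(w\phi^2)'+(m-1)(3w^2-1)\frac{w^2\phi^2}{r^2}.
$$
As in Jacobi's classical argument, multiply by $\gamma$ and integrate the middle term by parts, using (5). This gives property 3 with
$$
P_V=\Big(w^2\phi'^2+2(m-1)\frac{w^4\phi^2}{r^2}\Big)\|\theta\|^2 .
$$

**Blocks $k=1$.** Here $\beta=\phi\,\varepsilon\mu$ and $u=\psi(r)\tau$. The form $\Theta u=-\psi\,\varepsilon\tau$ is orthogonal to $\beta$. So by (17),
$$
\mathcal E=(\phi'+\psi)^2\|\varepsilon\mu\|^2+w^2\psi^2\|\varepsilon\tau\|^2+3(m-1)\frac{w^2\phi^2}{r^2}\|\varepsilon\mu\|^2 .
$$

**Blocks $k=2$.** Here $\beta=0$, so $\mathcal E=\|d_wu\|^2$. The map $d_w$ is injective on this block.

**Blocks $k=3$.** Here $\beta=\phi\,\iota\mu$ and $u=\psi(r)\mu$, so $\Theta u=\psi\,\iota\mu$. The $\iota\tau$ component of $\beta'-d_wu$ is $-\psi\,\iota\tau$. By (7) and (15), $\|\iota\tau\|^2=(n-3)\|\mu\|^2\ge\|\iota\mu\|^2$. Hence (18) gives
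$$
\mathcal E\ge\Big(\psi^2+2w'\phi\psi+\frac{3\phi^2}{r^2}\Big)\|\iota\mu\|^2 .
$$
This is positive definite in $(\phi,\psi)$, since $|rw'|<1$.

**Blocks $k=4$.** Here $u=0$, and (18) gives $\mathcal E\ge2r^{-2}w^2\|\beta\|^2$. ∎

## 6. Proof of the Theorem

Let $\mathcal N$ be the span of the eigenforms of $H$ with eigenvalue at most $0$. Its elements are smooth, by elliptic regularity. We show that any $U\in\mathcal N$ satisfying (19) is zero.

By Lemma 3, choose $s$ such that $V=U-Ds$ is reduced. Choose radial cutoffs $\chi_l\in C_c^\infty(0,\infty)$ with $0\le\chi_l\le1$ and $\chi_l=1$ on $[1/l,l]$, such that $|\chi_l'|\le Cl$ on $(0,1/l)$ and $|\chi_l'|\le C$ on $(l,\infty)$. Since $U\in L^2_\rho$ is bounded near the origin and $n>2$,
$$
\int|\chi_l'|^2|U|^2\rho\,dx\longrightarrow0. \tag{20}
$$
Hence $\chi_lU\to U$ in $H^1_\rho$.

The form $V_l=\chi_lU-D(\chi_ls)=\chi_lV-\chi_l's\,dr$ is reduced, has compact support in $\mathbb R^n\setminus\{0\}$, and equals $V$ for $1/l<r<l$. By (3), Lemma 4 and Fatou's lemma,
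$$
0\ge(HU,U)_\rho=\lim_{l\to\infty}\Big(Q(V_l)+\|\delta(\chi_lU)\|_\rho^2\Big)\ge\int_0^\infty P_V\,\gamma\,dr+\|\delta U\|_\rho^2 .
$$
Thus $\delta U=0$ and $V=0$. The latter says that $U=Ds$ away from the origin.

To conclude without growth estimates for $s$, put $\hat s=s/\sqrt{1+|s|^2}$. Then $|\hat s|\le1$, and the Cauchy–Schwarz inequality gives
$$
\langle Ds,D\hat s\rangle\ge(1+|s|^2)^{-3/2}|Ds|^2 .
$$
From $0=(\delta U,\chi_l\hat s)_\rho=(U,D(\chi_l\hat s))_\rho$ we obtain
$$
\int\chi_l\,\frac{|U|^2}{(1+|s|^2)^{3/2}}\,\rho\,dx\le\int|\chi_l'|\,|U|\,\rho\,dx .
$$
The right side tends to $0$ by (20), since $\rho$ is integrable. Hence $U=0$.

So the $n+1$ functionals in (19) define an injective linear map on $\mathcal N$, and $\dim\mathcal N\le n+1$. The independent eigenforms $h^0,h^1,\dots,h^n$ of (4) therefore span $\mathcal N$. Since $H=-\mathbf L$ is self-adjoint with compact resolvent, the Theorem follows. ∎
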